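\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dGP}{\dist_{G\bar P}}
\newcommand{\dW}{\dist_{GHW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mr}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Direct Proof of the Stability of the Distance Kernel Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distance kernel embedding of Maria, Oudot, and Solomon maps a compact metric measure space to $\C^k$, and underlies their intrinsic topological transforms. Their proof of its stability passes through random samples and the spectral theory of empirical operators. We give a one-page deterministic argument, which yields a Lipschitz bound for all compact metric measure spaces. Our bound has to differ from the original one, which we show to be false as stated. It does imply the original inequality, with its constants, near every generic manifold, and it has the finite approximation theorem as a corollary. We also give short proofs of the inverse results, including a variant that needs neither definability nor Euler calculus.
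\end{abstract}

\maketitle

\section{Introduction}

A topological transform describes a Euclidean shape by the persistence diagrams, or Euler curves, of all its height functions \cite{TMB}. Maria, Oudot, and Solomon \cite{MOS} extended this construction to an abstract metric measure space $X$. They first map $X$ to $\C^k$ by the leading eigenfunctions of the integral operator whose kernel is the metric. This map $\Phi_k$ is the \emph{distance kernel embedding} (DKE).

Among the results of \cite{MOS}, we take the stability theorem for the DKE as the main one: together with the approximation theorem on which it rests, it occupies Sections 4 and 5 of that paper. Our goal is to prove stability directly. In doing so we find that the statement needs a correction.

\subsection{Prior Work}

Let $X$ and $Y$ be compact Riemannian manifolds of equal volume, with embeddings $\Phi_k,\Psi_k$ and eigenvalues $\lambda_i,\nu_i$. Suppose that the first $k$ eigenvalues of each are simple, nonzero, and distinct in absolute value. Theorem 5.1 of \cite{MOS} asserts that
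\begin{equation}\label{eq:MOS}
\dist_H(\Phi_k(X),\Psi_k(Y))\le
4\sqrt{2k}\,\frac{(\varepsilon+\tau_1)\sqrt{\tau_1}}{\Delta_k}\,\varepsilon
+2\sqrt{2k}\,\sqrt{\frac{\varepsilon+\tau_1}{\tau_k}}\,\sqrt{\varepsilon}.
\end{equation}
Here $\varepsilon=\dGP(X,Y)$ is the modified Gromov--Prokhorov distance, and
\[
\tau_1=\min\{|\lambda_1|,|\nu_1|\},\qquad
\tau_k=\max\{|\lambda_k|,|\nu_k|\},\qquad
\Delta_k=\min_{i\ne j,\ i,j\le k}|\lambda_i^2-\nu_j^2|.
\]
The argument there samples both manifolds and matches the samples by Hall's theorem. It then applies the Weyl and Davis--Kahan theorems to the squared distance matrices. It returns to the manifolds by means of Glivenko--Cantelli classes, the convergence theory of Koltchinskii and Gin\'e \cite{KG}, and a Riemannian comparison of two Prokhorov distances.

The closest later work concerns multidimensional scaling. Kroshnin, Stepanov, and Trevisan \cite[\S5]{KST} compare two kernel operators on the $L^2$ space of a coupling and deduce that the embeddings converge in $L^2$. Lim and M\'emoli \cite[\S6]{LM} independently prove related stability results. We borrow the use of a coupling from this work. Evaluating eigenfunctions pointwise through the eigenvalue equation is Nystr\"om's classical device; for uniform convergence of empirical eigenfunctions see \cite{LBB,RBD,ZXS}. Ishiki \cite[\S8]{Ish} studies the continuity of spectral subspaces of the distance operator by passing to continuous functions on an ambient space. Our Lemma \ref{lem:DK} is the one-vector case of the Davis--Kahan theorem \cite{DK}, and we include its proof. The contribution here is to combine these ideas so that sampling disappears. We know of no other proof of an explicit Hausdorff estimate for the DKE.

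\subsection{Results}

Section \ref{sec:dke} fixes the definitions and normalizes all measures to have mass one, which changes neither the DKE nor $\dGP$. Section \ref{sec:stab} proves the stability theorem. Write
\begin{equation}\label{eq:mg}
m=\min\{|\lambda_k|,|\nu_k|\},\qquad
g=\min_{i\ne j,\ i,j\le k+1}\big||\lambda_j|-|\nu_i|\big| .
\end{equation}

\begin{mr}[Theorem \ref{thm:stab} and Lemma \ref{lem:coupling}]
Let $X,Y$ be compact metric spaces with fully supported probability measures, and suppose that $m,g>0$. Then
\[
\dist_H(\Phi_k(X),\Psi_k(Y))\le 2\sqrt{\frac km}\,\Big(1+\frac{c\,\diam X}{g}\Big)\,\dGP(X,Y).
\]
One may take $c=2$ for suitable signs of the eigenfunctions. Under the sign rule of \cite{MOS} one may take $c=6/\kappa$, where $\kappa$ is the margin by which $X$ satisfies that rule.
\end{mr}

The only outside inputs are Strassen's coupling theorem and the min--max principle. Since $1/g\le 2(\varepsilon+\tau_1)/\Delta_{k+1}$, the bound resembles the first term of \eqref{eq:MOS}, and there is no $\sqrt\varepsilon$ term. On the other hand, it involves the diameter and one further eigenvalue. The next result shows that neither can be omitted, so that \eqref{eq:MOS} cannot be proved in its stated generality.

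\begin{mr}[Corollary \ref{cor:local} and Theorem \ref{thm:false}]
If the manifold $X$ is generic, then \eqref{eq:MOS} holds for all $Y$ sufficiently close to $X$. In general \eqref{eq:MOS} is false, already for $k=2$ and closed $3$-manifolds of volume one.
\end{mr}

Section \ref{sec:approx} deduces the approximation theorem \cite[Theorem 4.1]{MOS} in a few lines, with full support in place of $(a,b)$-standardness.

\begin{mr}[Theorem \ref{thm:approx}]
For a generic space with fully supported measure, the DKE of an i.i.d.\ sample converges almost surely to the DKE of the space, in Hausdorff distance.
\end{mr}

Section \ref{sec:false} contains the counterexamples. Section \ref{sec:inv} treats the two inverse theorems \cite[Main Results 1.8 and 1.14]{MOS}, which are correct as stated. We prove them in full by condensing the known arguments. We then give a different argument, which uses only the earliest birth time in each direction. Let $e_X,e_Y$ be the uniform errors of the rank-$k$ expansions of the two metrics.

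\begin{mr}[Theorems \ref{thm:inv} and \ref{thm:birth}]
Suppose that $X$ and $Y$ have the same embedded persistence transform, or the same embedded Euler transform. Then $\dist_{GH}(X,Y)\le e_X+e_Y+\max\{e_X,e_Y\}$. If the embedded images are definable, then $\dist_{GH}(X,Y)\le\frac12(e_X+e_Y)$.
\end{mr}

\section{The Distance Kernel Embedding}\label{sec:dke}

Throughout, $(X,\dist,\mu)$ is a compact metric space with a finite nonzero Borel measure, not necessarily of full support. Put $\dist_x=\dist(x,\cdot)$. The operator $(D^Xf)(x)=\ip{\dist_x}{f}$ on the real space $L^2(\mu)$ has a bounded symmetric kernel, so it is compact and self-adjoint. We list its nonzero eigenvalues with multiplicity, so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and pad the list with zeros if it is finite. Let $\phi_i$ be corresponding orthonormal eigenfunctions.

\begin{definition}
The DKE is the map $\Phi_k=(\alpha_1,\dots,\alpha_k)\colon X\to\C^k$, where
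\begin{equation}\label{eq:alpha}
\alpha_i(x)=\frac{\ip{\dist_x}{\phi_i}}{\sqrt{\lambda_i}}
\end{equation}
if $\lambda_i\neq0$, and $\alpha_i=0$ otherwise. Square roots of negative numbers have positive imaginary part.
\end{definition}

By the eigenvalue equation, $\alpha_i$ is a continuous version of $\sqrt{\lambda_i}\,\phi_i$, so this is the embedding of \cite{MOS}. For a second space $(Y,\dist,\eta)$ we write $\nu_i,\psi_i,\beta_i,\Psi_k$ in place of $\lambda_i,\phi_i,\alpha_i,\Phi_k$. Hausdorff distances in $\C^k$ refer to the Euclidean norm.

\begin{convention}
The \emph{sign rule} of \cite{MOS} selects $\phi_i$ with $\ip{\phi_i}{|\phi_i|}\ge0$. It determines the first $k$ signs when the \emph{margin} $\kappa=\min_{i\le k}\ip{\phi_i}{|\phi_i|}$ is positive. Note that $\kappa\le1$. We call $X$ \emph{generic} if $\kappa>0$ and $|\lambda_1|>\dots>|\lambda_{k+1}|$.
\end{convention}

\begin{definition}
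For $\mu(X)=\eta(Y)$, the distance $\dGP(X,Y)$ is the infimum of all $\varepsilon$ such that $X$ and $Y$ embed isometrically in a metric space in which
\[
\mu(S)\le\eta(S^\varepsilon)\quad\text{and}\quad\eta(S)\le\mu(S^\varepsilon)
\]
for all Borel sets $S$. Here $S^\varepsilon$ is the closed $\varepsilon$-neighborhood of $S$.
\end{definition}

Multiplying the measures by $V>0$ multiplies $\lambda_i$ by $V$ and $\phi_i$ by $V^{-1/2}$. It leaves $\Phi_k$, $\kappa$, and $\dGP$ unchanged. \emph{From now on all measures have mass one.}

\begin{definition}
The Gromov--Hausdorff--Wasserstein distance $\dW(X,Y)$ is the infimum of all $\varepsilon$ such that $X$ and $Y$ embed isometrically in a metric space in which $\dist_H(X,Y)\le\varepsilon$ and $\int\dist(x,y)^2\,d\pi\le\varepsilon^2$ for some coupling $\pi$ of $\mu$ and $\eta$.
\end{definition}

\section{Stability of the Distance Kernel Embedding}\label{sec:stab}

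\begin{theorem}\label{thm:stab}
We have $\big||\lambda_j|-|\nu_j|\big|\le2\dW(X,Y)$ for all $j$. If the numbers $m$ and $g$ in \eqref{eq:mg} are positive, then
\[
\dist_H(\Phi_k(X),\Psi_k(Y))\le 2\sqrt{\frac km}\,\Big(1+\frac{c\,\diam X}{g}\Big)\,\dW(X,Y)
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item $c=2$, and the signs of $\psi_1,\dots,\psi_k$ are suitably chosen;
\item $c=6/\kappa$, both embeddings follow the sign rule, and $X$ has margin $\kappa>0$.
\end{enumerate}
\end{theorem}

The first lemma shows that the theorem applies to the distance used in \cite{MOS}.

\begin{lemma}\label{lem:coupling}
If $\mu$ and $\eta$ have full support, then $\dW(X,Y)\le\dGP(X,Y)$.
\end{lemma}

\begin{proof}
Strassen's theorem (\cite{Str}, \cite[Theorem 11.6.2]{Dud}) states that if two probability measures on a compact metric space satisfy $\mu(S)\le\eta(S^\varepsilon)$ for all closed $S$, then they have a coupling concentrated on $\{\dist(x,y)\le\varepsilon\}$. Apply it in $X\cup Y$, for any $\varepsilon>\dGP(X,Y)$. The support of the coupling projects onto $X$ and onto $Y$, so $\dist_H(X,Y)\le\varepsilon$ as well.
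\end{proof}

\begin{lemma}\label{lem:DK}
Let $A$ be a bounded self-adjoint operator, and let $\phi,\psi$ be unit vectors with $A\phi=\lambda\phi$ and $\ip\phi\psi\ge0$. Suppose that $\nu\in\R$ satisfies $\|(A-\nu)\psi\|\le\delta<g$, and $\|(A-\nu)w\|\ge g\|w\|$ for all $w\perp\phi$. Then $|\lambda-\nu|\le\delta$ and $\|\phi-\psi\|\le\sqrt2\,\delta/g$.
\end{lemma}

\begin{proof}
Write $\psi=t\phi+w$ with $w\perp\phi$ and $0\le t\le1$. As $A$ preserves $\phi^\perp$,
\[
\delta^2\ge t^2(\lambda-\nu)^2+(1-t^2)g^2 .
\]
Since $g>\delta$, this forces $|\lambda-\nu|\le\delta$. Also $\|\phi-\psi\|^2=2(1-t)\le2(1-t^2)\le2\delta^2/g^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $\varepsilon>\dW(X,Y)$, with a common ambient space and a coupling $\pi$ as in the definition. Put $\delta=2\varepsilon$.

\smallskip\noindent\emph{A common Hilbert space.}
Regard functions on $X$ or on $Y$ as functions on $X\times Y$. This embeds $L^2(\mu)$ and $L^2(\eta)$ isometrically in $L^2(\pi)$. For $x\in X$ and $y\in Y$, the triangle inequality gives $|\dist(x,x')-\dist(y,y')|\le\dist(x,y)+\dist(x',y')$, and hence
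\begin{equation}\label{eq:rows}
\|\dist_x-\dist_y\|_{L^2(\pi)}\le\dist(x,y)+\varepsilon .
\end{equation}
Define $(Af)(x,y)=\ip{\dist_x}f$ and $(Bf)(x,y)=\ip{\dist_y}f$ on $L^2(\pi)$. These are the operators $D^X$ and $D^Y$, extended by zero on the orthogonal complements of their domains. By \eqref{eq:rows} and Cauchy--Schwarz, $\|A-B\|\le\delta$. The min--max principle, in the form $|\lambda_j|=\min\{\|A-F\|:\operatorname{rank}F<j\}$, now gives $\big||\lambda_j|-|\nu_j|\big|\le\delta$.

\smallskip\noindent\emph{Eigenfunctions.}
Fix $i\le k$. We claim that
\begin{equation}\label{eq:claim}
\Big\|\frac{\phi_i}{\sqrt{\lambda_i}}-\frac{\psi_i}{\sqrt{\nu_i}}\Big\|\le\frac{c\,\delta}{g\sqrt m}.
\end{equation}
The left side is at most $2/\sqrt m$, so we may assume $c\delta<2g$. In particular $\delta<g$. Then $|\nu_k|\ge|\lambda_k|-\delta>|\lambda_{k+1}|-g$, and the definition of $g$ forces $|\nu_k|\ge|\lambda_{k+1}|+g$. Likewise $|\lambda_k|\ge|\nu_{k+1}|+g$. Thus $m\ge g$, and $\nu_i$ is at distance at least $g$ from $0$ and from every $\lambda_j$ with $j\ne i$. By the spectral theorem, $\|(A-\nu_i)w\|\ge g\|w\|$ for all $w\perp\phi_i$.

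Choose $\psi=\pm\psi_i$ with $\ip{\phi_i}{\psi}\ge0$. Since $(A-\nu_i)\psi=(A-B)\psi$, Lemma \ref{lem:DK} gives
\[
|\lambda_i-\nu_i|\le\delta,\qquad\|\phi_i-\psi\|\le\sqrt2\,\delta/g .
\]
In case (a) we take $\psi_i=\psi$. In case (b) we have $\delta<\kappa g/3$, so
\begin{equation}\label{eq:sign}
\ip{\psi}{|\psi|}\ge\ip{\phi_i}{|\phi_i|}-2\|\phi_i-\psi\|>0,
\end{equation}
and the sign rule makes the same choice. Since $\delta<m$, the eigenvalues $\lambda_i$ and $\nu_i$ have the same sign. The left side of \eqref{eq:claim} is therefore at most
\[
\frac{\|\phi_i-\psi_i\|}{\sqrt m}+\Big||\lambda_i|^{-1/2}-|\nu_i|^{-1/2}\Big|
\le\frac{\sqrt2\,\delta}{g\sqrt m}+\frac{\delta}{2m^{3/2}}\le\frac{2\delta}{g\sqrt m}.
\]

\smallskip\noindent\emph{Points.}
Suppose that $\dist(x,y)\le\varepsilon$. By \eqref{eq:alpha}, with the inner product extended bilinearly,
\[
\alpha_i(x)-\beta_i(y)=\frac{\ip{\dist_x-\dist_y}{\psi_i}}{\sqrt{\nu_i}}
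+\Big\langle\dist_x,\ \frac{\phi_i}{\sqrt{\lambda_i}}-\frac{\psi_i}{\sqrt{\nu_i}}\Big\rangle .
\]
By \eqref{eq:rows}, \eqref{eq:claim}, and $\|\dist_x\|\le\diam X$, this has modulus at most $\frac{\delta}{\sqrt m}\big(1+\frac{c\diam X}{g}\big)$. Every point of either space belongs to such a pair $(x,y)$, and there are $k$ coordinates. This proves the bound with $\varepsilon$ in place of $\dW(X,Y)$. Finally let $\varepsilon$ decrease to $\dW(X,Y)$; in case (a), do so along a sequence on which the signs are constant.
\end{proof}

\begin{cor}\label{cor:local}
Let $X$ be generic, and put
\[
G=\min_{i\le k}\big(|\lambda_i|-|\lambda_{i+1}|\big),\qquad
K=2\sqrt{\frac{2k}{G}}\Big(1+\frac{12\diam X}{\kappa G}\Big).
\]
Under the sign rule, $\dist_H(\Phi_k(X),\Psi_k(Y))\le K\dW(X,Y)$ whenever $\dW(X,Y)\le G/4$. In particular, \eqref{eq:MOS} holds for Riemannian manifolds $X,Y$ of any common volume as soon as $\dGP(X,Y)\le\min\{G/4,K^{-2}\}$.
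\end{cor}

\begin{proof}
We have $\big||\lambda_j|-|\nu_j|\big|\le G/2$, so $m,g\ge G/2$ and Theorem \ref{thm:stab}(b) gives the first claim. Moreover $\tau_1/\tau_k\ge1/3$, and this ratio does not depend on the normalization of the volume. For $\varepsilon=\dGP(X,Y)$, the second term of \eqref{eq:MOS} is thus at least $\sqrt\varepsilon\ge K\varepsilon$. We conclude by Lemma \ref{lem:coupling}.
\end{proof}

\section{Finite Approximation of the Distance Kernel Embedding}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Let $X$ be generic, with $\mu$ of full support. Let $X_n$ consist of the first $n$ points of an i.i.d.\ sample from $\mu$, with empirical measure $\mu_n$ and embedding $\hat\Phi_k$. Under the sign rule, $\dist_H(\Phi_k(X),\hat\Phi_k(X_n))\to0$ almost surely.
\end{theorem}

\begin{proof}
Almost surely $\mu_n\to\mu$ weakly \cite[Theorem 11.4.1]{Dud}. On a compact metric space this is convergence in the quadratic Wasserstein distance $W_2$ \cite[Theorem 6.9]{Vil}. Almost surely the sample also meets every member of a countable base of nonempty open sets, so $\dist_H(X,X_n)\to0$ by compactness. Thus $\dW(X,X_n)\to0$, and Corollary \ref{cor:local} applies.
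\end{proof}

\begin{remark}
Simplicity of the eigenvalues and validity of the sign rule are assumed in \cite{MOS}. Beyond these, genericity only excludes ties $\lambda_i=-\lambda_{i+1}$. That paper excludes ties explicitly in its Section 5, and tacitly in its Section 4, where the ordered empirical eigenvalues must converge.
\end{remark}

\section{Counterexamples}\label{sec:false}

This section explains why the original statement had to be changed. The other proofs do not depend on it.

\begin{theorem}\label{thm:false}
For $k=2$, there are generic closed Riemannian $3$-manifolds of volume one that violate \eqref{eq:MOS}, for every choice of signs.
\end{theorem}

We reduce the question to $3\times3$ matrices by approximating weighted circles.

\begin{lemma}\label{lem:real}
Let $\mu$ be a probability measure on a circle $C$ with its arc-length metric. Let $h$ be a diffeomorphism of $C$ that moves no point by more than $r$. There are closed connected Riemannian $3$-manifolds $X_n,Y_n$ of volume one with
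\[
\dW(X_n,(C,\mu))\to0,\qquad\dW(Y_n,(C,h_*\mu))\to0,\qquad\dGP(X_n,Y_n)\le r+1/n .
\]
\end{lemma}

\begin{proof}
There are closed surfaces of area one and arbitrarily small diameter. Indeed, the graph of $\sin(ju)\sin(jv)$ over the flat torus $(\R/2\pi\mathbb Z)^2$ has area at least $16j$. Its diameter is bounded independently of $j$, since every point is within distance $1+\pi/2$ of the flat nodal grid. Now rescale.

Choose smooth positive probability densities $\rho_n$ with $\rho_n\,ds\to\mu$ weakly, and let $\rho_n'$ be the density of $h_*(\rho_n\,ds)$. Take a surface $(N_n,\gamma_n)$ of area one whose diameter is at most $1/(n\sqrt{\max(\rho_n+\rho_n')})$. Let $X_n$ and $Y_n$ be $C\times N_n$ with the metrics $ds^2+\rho_n(s)\gamma_n$ and $ds^2+\rho'_n(s)\gamma_n$. Their projections $\mathrm{pr}$ to $C$ send the volume measures to $\rho_n\,ds$ and $\rho_n'\,ds$, and decrease distances by an amount in $[0,1/n]$.

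Hence the cross distances $\dist_C(\mathrm{pr}\,x,\mathrm{pr}\,y)+1/n$ define a metric on the disjoint union of any two of $X_n$, $Y_n$, and $C$. Gluing to $C$ gives $\dW(X_n,(C,\mu))\le1/n+W_2(\rho_n\,ds,\mu)\to0$, and similarly for $Y_n$. In $X_n\sqcup Y_n$, the volume-preserving bijection $h\times\mathrm{id}$ moves points by at most $r+1/n$, which gives the last claim.
\end{proof}

Suppose that both weighted circles satisfy $|\lambda_1|>|\lambda_2|>|\lambda_3|$, and that $\Delta_2>0$. By Theorem \ref{thm:stab}(a), the quantities $|\lambda_j|$, $\max|\alpha_1|$, and $\max|\alpha_2|$ of $X_n$ converge to those of $(C,\mu)$, and similarly for $Y_n$. So if \eqref{eq:MOS} held for all large $n$, with any signs, the circles would satisfy
\begin{equation}\label{eq:limit}
\big|\max|\alpha_i|-\max|\beta_i|\big|\le F(r)\qquad(i=1,2),
\end{equation}
where $F(r)$ is the right side of \eqref{eq:MOS}, evaluated at $\varepsilon=r$ and at the eigenvalues of the circles.

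\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $C=\R/2L\mathbb Z$ with $L\ge10$, and let $\mu$ give mass $1/3$ to each of $0,1,3$. Let $h$ be supported in $[-1,7]$ and send these points to $0,2,6$. We may take $r=8$. The first operator has matrix
\[
\frac13\begin{pmatrix}0&1&3\\1&0&2\\3&2&0\end{pmatrix},
\]
and the second has twice this matrix. The numbers $3\lambda_j$ are the roots of $t^3-14t-12$, approximately $4.11$, $-3.20$, and $-0.91$, and $\nu_j=2\lambda_j$. Hence $\Delta_2>0$, and $F(8)$ is finite and independent of $L$.

The eigenvector $\phi_1$ is positive and independent of $L$. Put $a=\lambda_1^{-1/2}\int\phi_1\,d\mu>0$. By \eqref{eq:alpha},
\[
|\alpha_1(L)|\ge a(L-3),\qquad\max|\beta_1|\le aL/\sqrt2 .
\]
This contradicts \eqref{eq:limit} when $L$ is large.

It remains to check genericity. The vector $\phi_2$ is proportional to approximately $(-0.82,-0.37,1)$, and $0.82^2+0.37^2<0.82<1$. So both circles are generic. By Theorem \ref{thm:stab} and \eqref{eq:sign}, so are $X_n$ and $Y_n$ for large $n$.
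\end{proof}

Thus no bound depending continuously on $\dGP$, the volume, and the leading eigenvalues alone can hold. The next example shows that the $(k+1)$st eigenvalue is needed even when the diameter is bounded and the signs are chosen freely.

\begin{example}
On $\R/3\mathbb Z$, let $\mu_t$ give mass $1/3$ to each of $0$ and $\pm(1+t)$, where $t\ne0$ is small. The distances between these points are $p,p,q$, with $p=1+t$ and $q=1-2t$. The operator has eigenvalue $-q/3$, with eigenvector $\sqrt{3/2}\,(0,1,-1)$. Its other eigenvalues are $(q\pm\sqrt{q^2+8p^2})/6$, with eigenvectors of the form $(u,v,v)$. As $t\to0$, the eigenvalues tend to $2/3,-1/3,-1/3$.

For $t>0$ we have $\lambda_2=(q-\sqrt{q^2+8p^2})/6$ and $\phi_2\to\pm(2,-1,-1)/\sqrt2$, so $|\alpha_2(0)|\to\sqrt{2/3}$. For $t<0$ we have $\lambda_2=-q/3$, and \eqref{eq:alpha} with the triangle inequality gives $\max|\alpha_2|\le\sqrt{q/2}\to\sqrt{1/2}$. A diffeomorphism with $r=O(|t|)$ carries $\mu_t$ to $\mu_{-t}$. For this pair $\Delta_2\to1/3$, so $F(r)\to0$, and \eqref{eq:limit} fails again.
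\end{example}

\begin{remark}
The two examples reflect two problems in the discrete step of \cite[\S5]{MOS}. That step estimates the entries of eigenvectors of unit Euclidean norm, whereas the DKE of an $n$-point probability space uses eigenvectors that are $\sqrt n$ times larger. It also applies the Davis--Kahan theorem with a gap that ignores the eigenvalues after the $k$th.

The manifolds of Theorem \ref{thm:false} satisfy the hypotheses listed in \cite[Theorem 5.1]{MOS}. We have not checked the further standing assumption of that paper, that all higher eigenvalues are simple and distinct in absolute value. By Corollary \ref{cor:local}, however, the violation persists under all sufficiently small perturbations.
\end{remark}

\section{Inverse Results}\label{sec:inv}

Identify $\C^k$ with $\R^{2k}$. The embedded transforms e-PKT$_k(X)$ and e-EKT$_k(X)$ assign to $v\in\mathbb S^{2k-1}$ the persistence diagrams, respectively the Euler curve, of the sublevel sets of $\ip v\cdot$ on $\Phi_k(X)$. Put
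\[
[v,w]=\sum_{i=1}^kv_iw_i,\qquad
e_X=\max_{x,x'}\big|[\Phi_k(x),\Phi_k(x')]-\dist(x,x')\big|,\qquad
M_X=\max_x\|\Phi_k(x)\| ,
\]
and similarly for $Y$. Note that $[\Phi_k(x),\Phi_k(x')]$ is real, and that $e_X$ is the quantity $\|E_{X,k}\|_\infty$ of \cite{MOS}. As usual, $\dist_{GH}$ is half the infimal distortion of a correspondence; this accounts for the factors $\frac12$ below, which \cite{MOS} omits.

\begin{theorem}\label{thm:inv}
If $\varepsilon=\dist_H(\Phi_k(X),\Psi_k(Y))$, then
\[
\dist_{GH}(X,Y)\le\tfrac12\big(e_X+e_Y+2\varepsilon\min\{M_X,M_Y\}+\varepsilon^2\big).
\]
If both images are definable in an o-minimal expansion of the real field, and the spaces have the same e-PKT$_k$ or the same e-EKT$_k$, then $\dist_{GH}(X,Y)\le\frac12(e_X+e_Y)$.
\end{theorem}

The first part follows \cite{MOS}. The second replaces the appeal to the injectivity theorem of \cite{CMT,GLM} by the double count behind it, which goes back to Schapira \cite{Sch}. We use two standard facts about definable sets.
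\begin{enumerate}[(i)]
\item The o-minimal Euler characteristic $\chi$ is additive, and agrees with the usual one on compact sets. For a definable map $W\to S$ with fibers $W_s$, the sets $S_j=\{s:\chi(W_s)=j\}$ form a finite definable partition of $S$, and $\chi(W)=\sum_jj\,\chi(S_j)$ \cite[Chapter 4]{vdD}.
\item A continuous definable function on a compact definable set is piecewise linear in some triangulation \cite[Chapter 4]{Cos}. Its persistence diagrams therefore determine its Euler curve, which is a right-continuous step function.
\end{enumerate}

\begin{proof}
Relate $x$ to $y$ when $\|\Phi_k(x)-\Psi_k(y)\|\le\varepsilon$. If $(v,w)$ and $(v',w')$ are the images of two related pairs, then
\[
\big|[v,v']-[w,w']\big|=\big|[v-w,v']+[w,v'-w']\big|\le\varepsilon M_X+(M_X+\varepsilon)\varepsilon ,
\]
and symmetrically with $M_Y$. Adding $e_X+e_Y$ bounds the distortion.

For the second part it suffices, by (ii), to show that the Euler curves determine a compact definable set $P\subset\R^{2k}$; for then $\varepsilon=0$. Fix $p\in\R^{2k}$, and let
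\[
W=\{(z,v)\in P\times\mathbb S^{2k-1}:\ip vz\le\ip vp\}.
\]
The fibers over $v$ are sublevel sets, so the Euler curves determine $\chi(W)$ by (i). They also determine $\chi(P)$. The fiber over $z\ne p$ is a closed hemisphere, with $\chi=1$, and the fiber over $z=p$ is $\mathbb S^{2k-1}$, with $\chi=0$. Hence $1_P(p)=\chi(P)-\chi(W)$.
\end{proof}

At the price of a worse constant, all of this topology can be avoided. Let $b_X(v)=\min_x\ip v{\Phi_k(x)}$, which is a support function up to sign; see \cite{Gac} for other links between support functions and the Euler transform. Either transform, whenever it is defined, determines $b_X$. Indeed, $b_X(v)$ is the earliest birth time in degree zero. It is also the first height at which the Euler characteristic is nonzero, provided that $\ip v\cdot$ has a unique minimizer on $\Phi_k(X)$. This holds for almost every $v$, and $b_X$ is continuous.

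\begin{theorem}\label{thm:birth}
Let $\sigma=\max_{v\in\mathbb S^{2k-1}}|b_X(v)-b_Y(v)|$ and $M=\max\{M_X,M_Y\}$. With no definability assumption,
\[
\dist_{GH}(X,Y)\le e_X+e_Y+\max\{e_X,e_Y\}+3M\sigma .
\]
\end{theorem}

\begin{proof}
For $u\in\C^k$, the real linear functional $\ell_u=\operatorname{Re}[u,\cdot]$ has norm $\|u\|$. Its minima on $\Phi_k(X)$ and on $\Psi_k(Y)$ therefore differ by at most $\sigma\|u\|$. Put
\[
\omega(x,y)=\operatorname{Re}[\Phi_k(x),\Psi_k(y)],\qquad r=\max\{e_X,e_Y\}+M\sigma .
\]
For $u=\Phi_k(x)$ we have $\ell_u(\Phi_k(x))\le e_X$, so $\omega(x,y)\le r$ for some $y$. By symmetry, $\{\omega\le r\}$ is a correspondence. Let $(x,y)$ and $(x',y')$ belong to it.

For $u=\Phi_k(x)+\Phi_k(x')$, the triangle inequality in $X$ gives $\ell_u\ge\dist(x,x')-2e_X$ on $\Phi_k(X)$. Transferring this bound to the point $\Psi_k(y)$ yields
\[
\omega(x,y)+\omega(x',y)\ge\dist(x,x')-2e_X-2M\sigma .
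\]
For $u=\Psi_k(y')-\Psi_k(y)$, the triangle inequality in $Y$ gives $\ell_u\ge-\dist(y,y')-2e_Y$ on $\Psi_k(Y)$. Transferring this bound to the point $\Phi_k(x')$ yields
\[
\omega(x',y')-\omega(x',y)\ge-\dist(y,y')-2e_Y-2M\sigma .
\]
Adding, we get $\dist(x,x')-\dist(y,y')\le2(r+e_X+e_Y+2M\sigma)$. Exchanging $X$ and $Y$ completes the proof.
\end{proof}

\section{Conclusion}

Once the two distance operators act on the $L^2$ space of a coupling, stability of the DKE reduces to an estimate for a single eigenvector, and finite approximation becomes a special case. Some questions remain:
\begin{itemize}
\item What is the optimal dependence on $m$ and $g$ in Theorem \ref{thm:stab}?
\item Under which curvature or volume-growth assumptions can the diameter be replaced by a spectral quantity?
\item Does equality of the persistence transforms imply $\dist_{GH}(X,Y)\le e_X+e_Y$ without definability? Theorem \ref{thm:birth} gives this up to a factor of two.
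\end{itemize}

\end{document}
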